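\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the regularity of Wasserstein barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global regularity estimate for the density $\rho$ of the Wasserstein barycenter of finitely many bounded, compactly supported densities on $\R^d$. No convexity, connectedness or lower bound is assumed. For marginals of bounded variation the $L^1$-modulus of continuity of $\rho$ satisfies $\int_0^1\omega(\rho,r)^2\,dr/r<\infty$, with an explicit bound, and the same holds for the Hessians of the transportation potentials multiplied by $\rho$. We deduce quantitative stability of the density and of the Hessians in $L^1$. On open sets where $\rho$ is bounded away from zero we obtain fractional Sobolev regularity.
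\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_i=f_i\,dx$, $1\le i\le N$, be probability measures on $\R^d$ and let $\lambda_i$ be positive weights with $\sum_i\lambda_i=1$. The Wasserstein barycenter, introduced by M.~Agueh and G.~Carlier \cite{AC}, is the unique minimizer $\nu=\rho\,dx$ of $\sum_i\lambda_iW_2^2(\nu,\mu_i)$. We denote by $T_i=\nabla\Phi_i$ the optimal transportation of $\nu$ onto $\mu_i$. Throughout the paper
\begin{equation}\label{A}
\operatorname{supp}\mu_i\subset\overline{B_1},\qquad f_i\le K,\qquad \lambda_i\ge\lambda>0,
\end{equation}
where $B_r$ is the ball of radius $r$ centered at the origin. We write
$$
\omega(g,r)=\sup_{|h|\le r}\|g(\cdot+h)-g\|_{L^1(\R^d)},\qquad \sigma(r)=\max_i\omega(f_i,r).
$$

Our main estimate is
\begin{equation}\label{main}
\int_0^1\Bigl(\omega(\rho,r)+\sum_i\omega(\rho D^2\Phi_i,r)\Bigr)^2\frac{dr}{r}
\le C\Bigl(1+\int_0^1\sigma(r)\frac{dr}{r}\Bigr),
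\end{equation}
where $C$ depends only on $d,K,\lambda$. The right-hand side is finite if the $f_i$ have bounded variation, finite Fisher information, or fractional Sobolev regularity of any positive order. Without any condition on $\sigma$ we show that
\begin{equation}\label{modulus}
\omega(\rho,r)+\sum_i\omega(\rho D^2\Phi_i,r)\le C\Bigl(\frac1{\log(1/r)}+\sigma(\sqrt r)\Bigr)^{1/2},\qquad 0<r<1.
\end{equation}
These are a priori estimates for the system of Monge--Amp\`ere equations
\begin{equation}\label{system}
f_i(\nabla\Phi_i)\det D^2\Phi_i=\rho,\qquad \sum_i\lambda_i\nabla\Phi_i(x)=x\quad\text{on }\{\rho>0\},
\end{equation}
in which both the right-hand side and the set where it is positive are unknown.

Whether a barycenter inherits any regularity from its marginals is a basic question about this system. Agueh and Carlier proved that $\rho$ is bounded. Integrability bounds were extended to Riemannian manifolds by Y.-H.~Kim and B.~Pass \cite{KP}; see \cite{BP} for other costs. Caffarelli's theory \cite{Caf} needs a convex support and a lower bound for the density. No such lower bound is known, and F.~Santambrogio and X.-J.~Wang \cite{SW} showed that the support need not be convex even if $N=2$ and both marginals have convex supports. Regularity has been studied for penalized barycenters \cite{BCP,CEK,ZN}, where it comes from the penalty and the bounds degenerate as the penalty vanishes. For the original problem with $N\ge3$ and $d\ge2$ we know of no published estimate for a modulus of continuity of $\rho$, even for smooth marginals.

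Our answer to this question is partial. The modulus in (\ref{modulus}) is logarithmic, and we do not know whether a power modulus holds under (\ref{A}) for marginals of bounded variation. We prove a power modulus only where $\rho$ is bounded away from zero.

The proof is based on integration by parts in the linearized Monge--Amp\`ere operators. The derivatives of the unknown density enter all $N$ equations in the same way, and they cancel after summation. This gives an inequality of Caccioppoli type whose constant does not depend on a lower bound for $\rho$. We combine it with the square function estimate of J.~Dorronsoro \cite{Dor}. The combination of these two tools was used by J.~Kristensen and G.~Mingione \cite{KM} for Lipschitz minimizers of quasiconvex integrals, where the Caccioppoli inequality is due to L.~C.~Evans \cite{Ev}.

Section 2 contains the formal computation, and Sections 3 and 4 contain the proofs of (\ref{main}) and (\ref{modulus}). In Section 5 we show that the Wasserstein stability of barycenters, established by G.~Carlier, A.~Delalande and Q.~M\'erigot \cite{CDM}, improves to stability of the densities in $L^1$. We also prove a quantitative stability estimate for the Hessians. For a single transportation mapping between densities bounded above and below on convex domains, strong convergence of Hessians is due to G.~De Philippis and A.~Figalli \cite{DF}. In Section 6 we prove the fractional Sobolev estimate.

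\section{Heuristic proof}

The computation in this section is formal. Suppose that all functions in (\ref{system}) are smooth, that $\rho>0$ in $B_2$, and that $f_i=1$ on $T_i(B_2)$. Put $H_i=D^2\Phi_i$. The cofactor matrix $\cof H_i$ is non-negative, has zero divergence, and satisfies $\cof H_i\cdot H_i=\rho\,\mathrm{Id}$.

Choose affine mappings $\ell_i$ with symmetric linear parts $A_i\ge0$ such that $\sum_i\lambda_i\ell_i(x)=x$, and set $v_i=T_i-\ell_i$. Then
\begin{equation}\label{lin}
\dv\bigl(\cof H_i\cdot Dv_i\bigr)=\nabla\rho,\qquad \sum_i\lambda_iv_i=0,
\end{equation}
where the divergence is taken column by column. Multiply the $i$-th equation by $\lambda_i\eta^2v_i$, where $\eta$ is a cutoff function, integrate, and sum over $i$. The terms containing $\nabla\rho$ disappear, and the Cauchy inequality gives
$$
\sum_i\lambda_i\int\eta^2\Tr\bigl(Dv_i\cdot\cof H_i\cdot Dv_i\bigr)
\le4\sum_i\lambda_i\int|v_i|^2\langle\cof H_i\nabla\eta,\nabla\eta\rangle .
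$$
Since $\sum_i\lambda_iH_i=\mathrm{Id}$, the matrices $H_i$ are bounded. The left-hand side is degenerate for small $\rho$, but it still controls $(\rho-\det A_1)_+^2$. The mean value of $\rho-\det A_1$ is controlled by $v_1$, because the determinant is a divergence. Thus the oscillation of $\rho$ on a ball is bounded by the distance of the $T_i$ from affine mappings. For Lipschitz mappings these distances are square summable over dyadic scales, which leads to (\ref{main}).

To make this rigorous we have to treat balls which meet $\{\rho=0\}$. On this set the relation $\sum_i\lambda_iT_i=x$ may fail, and we have no information about its boundary.

\section{Transportation mappings}

Below $C$ denotes constants depending only on $d,K,\lambda$; note that $N\le1/\lambda$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm.

We use the following description of the barycenter (see \cite{GS} and \cite[Section 4]{AC}). Let $\gamma$ be a probability measure on $(\R^d)^N$ with marginals $\mu_i$ which maximizes $\int|\bar x|^2\,d\gamma$, where $\bar x=\sum_i\lambda_ix_i$. Then $\nu$ is the image of $\gamma$ under $\bar x$. The next lemma fixes an extension of the potentials to the whole space.

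\begin{lemma}\label{maps}
There are convex functions $\Phi_i\in C^{1,1}(\R^d)$ such that $T_i=\nabla\Phi_i$ and $H_i=D^2\Phi_i$ have the following properties.
\begin{itemize}
\item[1)] $0\le H_i\le\lambda^{-1}\mathrm{Id}$, and $x_i=T_i(\bar x)$ holds $\gamma$-a.e. In particular, $\sum_i\lambda_iT_i(x)=x$ holds $\nu$-a.e.
\item[2)] $\int g(T_i)\det H_i\,dx\le\int g\,dx$ for every Borel $g\ge0$.
\item[3)] $f_i(T_i)\det H_i=\rho$ a.e. on $\R^d$. In particular, $\rho\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $i$ and put $y=\sum_{j\ne i}\lambda_jx_j$. The law of $(x_i,y)$ maximizes $\int\langle x_i,y\rangle$ among the couplings of its marginals. Otherwise, gluing a better coupling with the conditional law of $(x_j)_{j\ne i}$ given $y$, we would improve $\gamma$. Hence $y\in\partial\varphi(x_i)$ holds $\gamma$-a.e. for a lower semicontinuous convex function $\varphi$ (see \cite[Chapter 2]{Vill}). Let $\Psi=\varphi+\lambda_i|\cdot|^2/2$ and $\Phi_i=\Psi^*$. Then $\bar x\in\partial\Psi(x_i)$ and $\Psi$ is $\lambda_i$-convex. This gives 1).

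The set $T_i^{-1}(z)=\partial\Psi(z)$ contains at most one point for a.e. $z$, so 2) follows from the area formula. Since $\mu_i$ is absolutely continuous, $\partial\Psi(x_i)=\{\bar x\}$ holds $\gamma$-a.e. Therefore, for every Borel set $E$,
$$
\int_Ef_i(T_i)\det H_i\,dx=\int f_i(z)\,\#\bigl(\partial\Psi(z)\cap E\bigr)\,dz=\gamma(\bar x\in E)=\nu(E).
$$
This proves 3).
\end{proof}

We will use the Piola identity
\begin{equation}\label{piola}
\int\Tr\bigl(\cof D^2u\cdot D\xi\bigr)\,dx=0
\end{equation}
for $u\in C^{1,1}$ and compactly supported Lipschitz vector fields $\xi$. It follows from the smooth case by mollification.

Fix a smooth even probability density $\phi$ supported in $B_1$, and let $\phi_r=r^{-d}\phi(\cdot/r)$. For a Lipschitz mapping $T$ define
$$
\ell_{x,r}(z)=\frac{(T*\phi_r)(x)}{r}+(DT*\phi_r)(x)z,\qquad
\beta_T(x,r)^2=\int_{B_2}\Bigl|\frac{T(x+rz)}{r}-\ell_{x,r}(z)\Bigr|^2dz .
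$$
We need only the $L^2$ case of Dorronsoro's estimate \cite{Dor}, and include its short proof.

\begin{lemma}\label{square}
For every ball $B_t(y)$ and every matrix $A$
$$
\int_0^t\int_{B_t(y)}\beta_T(x,r)^2\,dx\,\frac{dr}{r}\le C\int_{B_{4t}(y)}|DT-A|^2\,dx .
$$
\end{lemma}

\begin{proof}
The left-hand side depends only on the values of $T$ in $B_{3t}(y)$ and does not change if we add an affine mapping to $T$. Subtract $Ax$ and the mean value over $B_{4t}(y)$, and multiply by a cutoff function. By the Poincar\'e inequality it is then enough to bound the integral over $(0,\infty)\times\R^d$ by $C\|DT\|_2^2$ for compactly supported $T$. For $|z|\le2$, since $\phi$ is even,
$$
\bigl|e^{ir\langle k,z\rangle}-\hat\phi(rk)\bigl(1+ir\langle k,z\rangle\bigr)\bigr|\le C\min(r^2|k|^2,1).
$$
Moreover, $\int_0^\infty\min(r^4|k|^4,1)\,r^{-3}dr=|k|^2$. The Plancherel theorem completes the proof.
\end{proof}

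\section{Main result}

For $x\in\R^d$ and $0<r\le1$ put
$$
A_i=(H_i*\phi_r)(x),\qquad c_i=(f_i*\phi_r)(T_i(x)),\qquad m=c_1\det A_1 .
$$
We measure the errors on the ball $B_{2r}(x)$ by
$$
\beta^2=\sum_i\beta_{T_i}(x,r)^2,\qquad
e=\sum_i\int_{B_2}\bigl|\rho-c_i\det H_i\bigr|(x+rz)\,dz,\qquad
\varepsilon=(\beta^2+e)^{1/2}.
$$
All these quantities are bounded by $C$. In particular, $e\le C\varepsilon$.

\begin{lemma}\label{error}
One has $\int_{\R^d}e(x,r)\,dx\le C\sigma(r)$.
\end{lemma}

\begin{proof}
Let $y=x+rz$ with $|z|\le2$, and let $R=1+2/\lambda$. Since $|T_i(x)-T_i(y)|\le2r/\lambda$,
$$
|c_i-f_i(T_i(y))|\le C\int_{B_R}\bigl|f_i(T_i(y)+ru)-f_i(T_i(y))\bigr|\,du .
$$
Multiply by $\det H_i(y)$ and integrate in $y$ and $z$. By parts 2) and 3) of Lemma \ref{maps}, the result is at most $C\omega(f_i,Rr)\le C\sigma(r)$.
\end{proof}

The next proposition is the rigorous form of the computation of Section 2.

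\begin{proposition}\label{local}
For all $x\in\R^d$ and $0<r\le1$
\begin{equation}\label{loc1}
\int_{B_1}\Bigl(|\rho-m|+\sum_i|\rho H_i-mA_i|\Bigr)(x+rz)\,dz\le C\varepsilon .
\end{equation}
If $\rho>0$ a.e. in $B_{2r}(x)$, then also
\begin{equation}\label{loc2}
\sum_i\int_{B_1}\bigl(\rho^2|H_i-A_i|^2\bigr)(x+rz)\,dz\le C\varepsilon^2 .
\end{equation}
\end{proposition}

\begin{proof}
We regard $\rho$ and $H_i$ as functions of $z\in B_2$, and all integrals are taken in $z$. Let $\ell_i$ be the affine mapping $\ell_{x,r}$ associated with $T_i$, and set
$$
v_i(z)=\frac{T_i(x+rz)}{r}-\ell_i(z),\qquad a(z)=\frac xr+z-\sum_i\lambda_i\ell_i(z),\qquad \|a\|=\sup_{B_2}|a| .
$$
Then $Dv_i=H_i-A_i$ is symmetric, $|v_i|+|Dv_i|\le C$, and $\sum_i\int_{B_2}|v_i|^2=\beta^2$. The mapping $a$ is affine. By Lemma \ref{maps},
\begin{equation}\label{constraint}
\sum_i\lambda_iv_i=a,\qquad \sum_i\lambda_iDv_i=Da\qquad\text{a.e. on }\{\rho>0\}.
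\end{equation}
The second relation holds because the derivative of a Lipschitz mapping vanishes a.e. on its zero set. Fix a smooth function $0\le\eta\le1$ which equals $1$ on $B_1$ and has compact support in $B_2$. Put
$$
G_i=c_i\cof H_i\cdot Dv_i,\qquad Y^2=\sum_i\int\eta^2|G_i|^2 .
$$

{\bf Step 1} (weak estimate). For every Lipschitz function $\zeta$ with compact support in $B_2$
\begin{equation}\label{weak}
\Bigl|\int(\rho-m)\zeta\Bigr|\le C\varepsilon\|\nabla\zeta\|_\infty .
\end{equation}
Indeed, $\det H_1-\det A_1=\int_0^1\Tr\bigl(\cof(A_1+tDv_1)\cdot Dv_1\bigr)\,dt$. Applying (\ref{piola}) with $\xi=\zeta v_1$, we get
$$
\int(\det H_1-\det A_1)\zeta=-\int_0^1\int\langle\cof(A_1+tDv_1)v_1,\nabla\zeta\rangle\,dz\,dt .
$$
The right-hand side is at most $C\beta\|\nabla\zeta\|_\infty$ in absolute value. It remains to multiply by $c_1$ and to replace $c_1\det H_1$ by $\rho$, at the cost of $e\|\zeta\|_\infty$.

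{\bf Step 2} (energy estimate). We claim that
\begin{equation}\label{energy}
Y^2\le C\bigl(\varepsilon^2+\varepsilon\|a\|\bigr).
\end{equation}
One has $\cof H_i\cdot Dv_i=\det H_i\cdot\mathrm{Id}-\cof H_i\cdot A_i$. Identity (\ref{piola}), applied to $A_i\xi$, gives
$$
\int\Tr\bigl(\cof H_i\cdot Dv_i\cdot D\xi\bigr)=\int\det H_i\,\dv\xi .
$$
Take $\xi=\eta^2v_i$ and write $Q_i=\Tr(Dv_i\cdot\cof H_i\cdot Dv_i)\ge0$. We obtain
$$
\int\eta^2Q_i=\int\det H_i\,\dv(\eta^2v_i)-2\int\eta\,\langle\cof H_i\cdot Dv_i\,v_i,\nabla\eta\rangle .
$$
Since $\cof H_i\ge0$, the last term does not exceed
$$
\frac12\int\eta^2Q_i+2\int|v_i|^2\langle\cof H_i\nabla\eta,\nabla\eta\rangle\le\frac12\int\eta^2Q_i+C\beta^2 .
$$
Multiply by $\lambda_ic_i$, replace $c_i\det H_i$ by $\rho$ at the cost of $Ce$, and sum over $i$. Note that $|G_i|^2\le Cc_iQ_i$, because $c_i$ and $\cof H_i$ are bounded. By (\ref{constraint}),
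$$
Y^2\le C\varepsilon^2+C\Bigl|\int\rho\,\dv(\eta^2a)\Bigr|
=C\varepsilon^2+C\Bigl|\int(\rho-m)\dv(\eta^2a)\Bigr| .
$$
Now (\ref{energy}) follows from (\ref{weak}).

{\bf Step 3} (pointwise bounds). The identity $c_i\det H_i\cdot Dv_i=H_iG_i$ implies
\begin{equation}\label{pt1}
\rho\,|H_i-A_i|\le C|G_i|+C|\rho-c_i\det H_i| .
\end{equation}
We also have
\begin{equation}\label{pt2}
(\rho-m)_+\le C|G_1|+|\rho-c_1\det H_1| .
\end{equation}
This is clear where $\det H_1=0$, since $m\ge0$. Elsewhere put $Z=H_1^{-1}Dv_1$. Then $\det(\mathrm{Id}-Z)=\det A_1/\det H_1\ge0$. Considering the cases $|Z|\le1$ and $|Z|>1$ separately, we find $1-\det(\mathrm{Id}-Z)\le C|Z|$. Multiplication by $c_1\det H_1$ gives $c_1\det H_1-m\le C|G_1|$, which proves (\ref{pt2}).

The functions $\rho-c_i\det H_i$ are bounded, so their squared $L^2(B_2)$-norms are at most $Ce$. If $\rho>0$ a.e. in the ball, then $\sum_i\lambda_iT_i$ is the identity there. The same holds at $x$ for its mollification and the derivative of the mollification, hence $a=0$. In this case (\ref{energy}) and (\ref{pt1}) prove (\ref{loc2}).

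{\bf Step 4} (general balls). Let $C_0\ge1$ be a large constant. If $m\le C_0\varepsilon$, then (\ref{weak}) with $\zeta=\eta^2$ gives $\int\eta^2\rho\le C\varepsilon$, and (\ref{loc1}) follows.

Assume that $m>C_0\varepsilon$. All norms on the space of affine mappings are equivalent, so (\ref{weak}) with $\zeta=\eta^2|a|$ yields
$$
m\|a\|\le Cm\int\eta^2|a|\le C\int\eta^2\rho\,|a|+C\varepsilon\|a\| .
$$
The last term is absorbed if $C_0$ is large enough. By (\ref{constraint}), $|a|\le\sum_i|v_i|$ a.e. on $\{\rho>0\}$. By (\ref{pt2}), $\|\eta\rho\|_2\le C(m+Y+\varepsilon)$. Consequently
$$
m\|a\|\le C\beta\|\eta\rho\|_2\le C\varepsilon(m+Y),\qquad
\varepsilon\|a\|\le C(\varepsilon^2+\varepsilon Y),
$$
where we used $\varepsilon\le m$. Substituting this into (\ref{energy}), we get $Y\le C\varepsilon$.

Now (\ref{pt2}) gives $\int\eta^2(\rho-m)_+\le C\varepsilon$, and (\ref{weak}) gives $|\int\eta^2(\rho-m)|\le C\varepsilon$. Hence $\int\eta^2|\rho-m|\le C\varepsilon$. Finally,
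$$
|\rho H_i-mA_i|\le\rho|H_i-A_i|+C|\rho-m|,
$$
and (\ref{pt1}) completes the proof of (\ref{loc1}).
\end{proof}

\begin{theorem}\label{mr}
Assume (\ref{A}) and put $\Omega(r)=\omega(\rho,r)+\sum_i\omega(\rho D^2\Phi_i,r)$. Then for all $0\le s<t\le1$
$$
\int_s^t\Omega(r)^2\,\frac{dr}{r}\le C\Bigl(1+\int_s^t\sigma(r)\,\frac{dr}{r}\Bigr).
$$
In particular, (\ref{main}) and (\ref{modulus}) hold.
\end{theorem}

\begin{proof}
Let $g$ be one of the functions $\rho$, $\rho H_i$, and let $|h|\le r\le1$. Then
$$
|B_{1/2}|\,\|g(\cdot+h)-g\|_1=\int_{\R^d}\int_{B_{1/2}}\bigl|g(x+rz+h/2)-g(x+rz-h/2)\bigr|\,dz\,dx .
$$
Since $g$ vanishes outside $\overline{B_1}$, only $x\in B_2$ contribute. By (\ref{loc1}) the inner integral is at most $C\varepsilon(x,r)$. The Cauchy inequality and Lemma \ref{error} give
$$
\Omega(r)^2\le C\int_{B_2}\beta(x,r)^2\,dx+C\sigma(r).
$$
By Lemma \ref{square} with $A=0$,
\begin{equation}\label{carleson}
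\int_0^1\int_{B_2}\beta(x,r)^2\,dx\,\frac{dr}{r}\le C .
\end{equation}
This proves the first assertion and (\ref{main}). To get (\ref{modulus}), take $s=r$, $t=\sqrt r$ and use the monotonicity of $\Omega$ and $\sigma$.
\end{proof}

\begin{corollary}
Assume (\ref{A}). If the densities $f_i$, extended by zero to $\R^d$, have total variation at most $L$, then the left-hand side of (\ref{main}) is at most $C(1+L)$, and $\Omega(r)=o\bigl(\log^{-1/2}(1/r)\bigr)$ as $r\to0$.
\end{corollary}

\begin{proof}
One has $\sigma(r)\le Lr$, and $\frac12\Omega(r)^2\log(1/r)\le\int_r^{\sqrt r}\Omega(s)^2\,ds/s\to0$.
\end{proof}

\begin{remark}
No modulus can be uniform in the number of marginals. Let $d=1$ and $\lambda_j=1/N$, and let $f_j$ be the indicator function of $[-1,-1+j/N]\cup[j/N,1]$, $1\le j\le N$. Then $K=1$ and $\sigma(r)\le4r$. The quantile function of the barycenter is the average of the quantile functions of the marginals. Hence $\rho$ is the indicator function of
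$$
\bigcup_{k=0}^{N-1}\Bigl[-1+\frac{2k}{N},-1+\frac{2k+1}{N}\Bigr],
$$
and $\omega(\rho,1/N)=2$.
\end{remark}

\section{Stability estimates}

Consider a second family $\tilde\mu_i$ which satisfies (\ref{A}) and has the same weights. The objects associated with it are marked by a tilde. For $0<\delta\le1/2$ put
$$
\Theta(\delta)=\Bigl(\frac1{\log(1/\delta)}+\sigma(\delta^{1/4})+\tilde\sigma(\delta^{1/4})\Bigr)^{1/2}.
$$

\begin{theorem}\label{stab}
If $W_1(\nu,\tilde\nu)\le\delta$, then $\|\rho-\tilde\rho\|_1\le C\Theta(\delta)$. If $W_1(\gamma,\tilde\gamma)\le\delta$, then also
$$
\sum_i\|\rho D^2\Phi_i-\tilde\rho D^2\tilde\Phi_i\|_1\le C\Theta(\delta).
$$
\end{theorem}

\begin{proof}
By (\ref{carleson}) and Lemma \ref{error} there is $r\in[\delta^{1/2},\delta^{1/4}]$ such that
$$
\int_{B_2}(\varepsilon+\tilde\varepsilon)(x,r)\,dx\le C\Theta(\delta).
$$
Note that $\delta/r\le C\Theta(\delta)$. By (\ref{loc1}),
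$$
|m-\tilde m|\le C(\varepsilon+\tilde\varepsilon)+|(\rho-\tilde\rho)*\phi_r(x)| .
$$
Moreover, $\|(\rho-\tilde\rho)*\phi_r\|_1\le CW_1(\nu,\tilde\nu)/r$. Hence $\int_{B_2}|m-\tilde m|\,dx\le C\Theta(\delta)$. Integrating (\ref{loc1}) over $x\in B_2$ for both families, we obtain the first assertion.

Now assume that $W_1(\gamma,\tilde\gamma)\le\delta$. Then $W_1(\nu,\tilde\nu)\le\delta$. The function $|x_i-T_i(\bar x)|$ is $C$-Lipschitz on $(\R^d)^N$ and vanishes $\gamma$-a.e. Integrating it with respect to $\tilde\gamma$, we get
\begin{equation}\label{mapsclose}
\int|T_i-\tilde T_i|\,d\tilde\nu\le C\delta .
\end{equation}
Fix $x$ and let $b=\ell_i-\tilde\ell_i$, in the notation of the proof of Proposition \ref{local}. By (\ref{loc1}) and the equivalence of norms on affine mappings,
$$
\tilde m\|b\|\le C\int_{B_1}\tilde\rho(x+rz)|b(z)|\,dz+C_1\tilde\varepsilon\|b\| ,
$$
where $C_1$ depends only on $d,K,\lambda$. If $\tilde m\ge2C_1\tilde\varepsilon$, the last term can be absorbed. Otherwise $\tilde m|A_i-\tilde A_i|\le C\tilde\varepsilon$. In both cases
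$$
\tilde m|A_i-\tilde A_i|\le C(\varepsilon+\tilde\varepsilon)+\frac Cr\int_{B_1}\bigl(\tilde\rho\,|T_i-\tilde T_i|\bigr)(x+rz)\,dz .
$$
Together with (\ref{mapsclose}) and the bound for $m-\tilde m$, this gives
$$
\int_{B_2}|mA_i-\tilde m\tilde A_i|\,dx\le C\Theta(\delta).
$$
It remains to apply (\ref{loc1}) once more.
\end{proof}

Suppose that $\mu_1$ has convex support and that $f_1$ is bounded away from zero on it. Put $\Delta=\sum_i\lambda_iW_2(\mu_i,\tilde\mu_i)$. The main theorem of \cite{CDM} gives $W_2(\nu,\tilde\nu)\le C'\Delta^{1/6}$, where $C'$ depends only on $d$, $\lambda_1$ and $\mu_1$. Combining it with Theorem \ref{stab}, we get the following statement.

\begin{corollary}
Assume, in addition, that $\sigma(r)+\tilde\sigma(r)\le Lr^s$ for some $s>0$. If $\Delta\le1/2$, then
$$
\|\rho-\tilde\rho\|_1\le\frac{C''}{\sqrt{\log(1/\Delta)}},
$$
where $C''$ depends only on $d,K,\lambda,L,s$ and $\mu_1$.
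\end{corollary}

\section{Fractional Sobolev estimates}

The left-hand side of (\ref{loc2}) controls the oscillation of the Hessians only with the weight $\rho^2$, while the right-hand side of Lemma \ref{square} has no weight. This is why Theorem \ref{mr} gives only a logarithmic modulus. Where $\rho$ is bounded from below, the two inequalities can be iterated.

\begin{theorem}\label{frac}
Assume (\ref{A}) and $\sigma(r)\le Lr^s$ for some $s>0$. Let $\rho\ge\kappa>0$ a.e. in an open set $U$. Then there is $\alpha>0$, depending only on $d,K,\lambda,s,\kappa$, such that
$$
\rho,\ D^2\Phi_1,\ldots,D^2\Phi_N\in W^{\alpha,2}_{\rm loc}(U).
$$
In particular, the set of non-Lebesgue points of these functions in $U$ has Hausdorff dimension at most $d-2\alpha$.
\end{theorem}

\begin{proof}
In this proof $C$ may also depend on $\kappa$ and $s$. Put $g=(\rho,H_1,\ldots,H_N)$. If $B_{2r}(x)\subset U$, then (\ref{loc2}) and the inequality
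$$
|\rho-m|\le|\rho-c_1\det H_1|+C|H_1-A_1|
$$
imply
\begin{equation}\label{l2}
\int_{B_1}\bigl|g(x+rz)-(m,A_1,\ldots,A_N)\bigr|^2dz\le C\varepsilon(x,r)^2 .
\end{equation}
Fix $x_0\in U$, write $D_R=B_R(x_0)$, and define
$$
O(r,R)=\sup_{|h|\le r}\int_{D_R}|g(y+h)-g(y)|^2\,dy .
$$
Let $t\le1$ and $D_{R+3t}\subset U$. Averaging (\ref{l2}) as in the proof of Theorem \ref{mr} and using Lemma \ref{error}, we get
$$
O(r,R)\le C\int_{D_{R+t}}\beta(x,r)^2\,dx+CLr^s,\qquad 0<r\le t .
$$
Apply Lemma \ref{square} to $T_i$ on $B_t(y)$ with $A=H_i(y)$, and integrate over $y\in D_{R+2t}$. This gives
$$
\int_0^t\int_{D_{R+t}}\beta(x,r)^2\,dx\,\frac{dr}{r}\le C\,O(4t,R+2t).
$$
The function $O(\cdot,R)$ is non-decreasing. Therefore, for $0<\theta<1$,
$$
O(\theta t,R)\log\frac1\theta\le\int_{\theta t}^tO(r,R)\,\frac{dr}{r}\le C\,O(4t,R+2t)+CLt^s .
$$
Choose $\theta$ so that $\log(1/\theta)\ge2C$, and put $q=\theta/4$, $\tau=4t$. Then
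$$
O(q\tau,R)\le\frac12\,O(\tau,R+\tau)+L\tau^s .
$$

Take $R$ and $\tau_0\le1$ so small that $D_{R+3\tau_0}\subset U$. Let $\tau_k=q^k\tau_0$ and $R_k=R+\sum_{j\ge k}\tau_j$. We obtain
$$
O(\tau_{k+1},R_{k+1})\le\frac12\,O(\tau_k,R_k)+L\tau_k^s .
$$
By iteration, $r^{-2\alpha'}O(r,R)$ is bounded as $r\to0$ whenever
$$
2\alpha'<\min\Bigl(s,\ \frac{\log2}{\log(1/q)}\Bigr).
$$
Hence $g\in W^{\alpha,2}(D_R)$ for every $\alpha<\min(\alpha',1/2)$. The bound for the dimension of the set of non-Lebesgue points is a standard property of this space (see, for instance, \cite{Min}).
\end{proof}

\end{document}
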